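\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\polylog}{\operatorname{polylog}}

\title{A Simpler Interactive Streaming Algorithm for the Distinct Elements Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F_0$ be the number of distinct elements in a stream of $n$ symbols from a universe of size $m$. Klauck and Prakash showed that a streaming verifier can learn $F_0$ exactly from an untrusted prover in $\log m$ rounds, with polylogarithmic space and communication. Their protocol builds a Razborov--Smolensky polynomial from a good code over each of $\log m$ prime fields, runs a sum-check for each prime, and combines the answers by Chinese remaindering.

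We prove their theorem with one polynomial and one sum-check. To each item we attach a product of $O(\log m)$ integers. The product is $1$ if the item is absent. Otherwise about half of its factors are even, so it is divisible by $m=2^d$. The sum of these products therefore counts the absent items modulo $m$. The bounds also improve: the protocol has $\log m$ rounds, space $O(\log n+\log m\log\log m)$ and communication $O(\log m\,(\log n+\log m\log\log m))$, and the verifier performs $O(\log m)$ field operations per symbol.
\end{abstract}

\section{Introduction}

Since the work of Alon, Matias and Szegedy~\cite{AMS}, the frequency moments have been standard test problems for streaming algorithms. The moment $F_0$, which counts the distinct symbols in the stream, can be approximated in small space, but its exact value requires space $\Omega(\min\{m,n\})$. In a streaming interactive proof~\cite{CTY}, the algorithm gets help from a prover who sees the same stream and has unlimited memory. The prover may lie, so the algorithm, now called the verifier, must use a short sketch of the stream to check what it is told.

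The main theorem of Klauck and Prakash~\cite[Theorem~1]{KP} says that $F_0$ has such a protocol with $\log m$ rounds, completeness error $1/6$, soundness error $1/3$, update time $O(\log^2m)$, communication $O(h)$ and space $O(v)$, where
\begin{equation}\label{eq:KP}
h=\log m\left(\log n+\log^3m\,(\log\log m)^2\right),\qquad
v=\log m\left(\log n+\log m\log\log m\right).
\end{equation}
This paper gives a simpler proof of that theorem for all $m$ and $n$, with smaller bounds on both space and communication.

\subsection{Previous Work}

In this subsection $m=\Theta(n)$. Non-interactive protocols for $F_0$ with cost $\widetilde O(m^{2/3})$ are due to Chakrabarti et al.~\cite{CCMT} and Ghosh~\cite{Ghosh}. Gur and Raz~\cite{GR} obtained cost $\widetilde O(\sqrt m)$ by letting the verifier send random bits first. The general protocol of Goldwasser, Kalai and Rothblum~\cite{GKR} and the special-purpose protocol of Cormode, Mitzenmacher and Thaler~\cite{CMT} have polylogarithmic cost, but take on the order of $\log^2m$ rounds. Cormode, Thaler and Yi~\cite{CTY} used $O(\log m)$ rounds and communication $\widetilde O(\sqrt m)$. Klauck and Prakash were the first to have logarithmically many rounds together with polylogarithmic cost (see the survey~\cite{Thaler}), and we know of no later simplification of their proof. Table~\ref{tab} compares the interactive protocols.

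\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\hline\hline
Paper & Space & Total Communication & Number of Rounds\\
\hline
\cite{CMT} & $\log^2m$ & $\log^3m$ & $\log^2m$\\
\cite{CTY} & $\log^2m$ & $\sqrt m\log^2m$ & $\log m$\\
\cite{KP} & $\log^2m\log\log m$ & $\log^4m\,(\log\log m)^2$ & $\log m$\\
This work & $\log m\log\log m$ & $\log^2m\log\log m$ & $\log m$\\
\hline
\end{tabular}
\caption{Interactive protocols for exact $F_0$ when $m=\Theta(n)$, up to constant factors.}
\label{tab}
\end{table}

\subsection{Previous Results and Our Techniques}

We take the starting point from~\cite{GR,KP}. The number $F_0$ is a sum of $m$ ORs, one for each item, taken over the positions of the stream. If each OR is replaced by a random polynomial of low degree, the sum-check protocol~\cite{LFKN} can verify the sum. The polynomials of Razborov and Smolensky~\cite{Raz,Smo} have low degree only in small characteristic $q$, and then the sum reveals only $F_0\bmod q$. For this reason \cite{KP} runs $\log m$ protocols, each with its own prime, extension field and locally logspace constructible code, and then applies the Chinese Remainder Theorem.

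Our observation is that Razborov's polynomial for $q=2$ already suffices, provided it is evaluated over the integers. Let $x_1,\dots,x_L$ count the occurrences of an item in $L$ random subsets of the positions, and consider
\[
(1-x_1)(1-x_2)\cdots(1-x_L).
\]
If the item is absent, this is exactly $1$. If it is present, each factor is even with probability $1/2$. The usual analysis needs one even factor, which makes the product vanish modulo $2$. But for $L=O(\log m)$ there are very likely $\log m$ even factors, and then the product vanishes modulo $m$. So a single integer, the sum of these products, determines $F_0$. The verifier checks this integer by an ordinary sum-check modulo a random prime.

The other ingredients are known. The subsets come from the powering generator of Alon, Goldreich, H\aa stad and Peralta~\cite{AGHP}. Comparing integers modulo a random prime is classical fingerprinting~\cite{KR}, and it is used for proof systems over the integers in~\cite{CH}. The streaming evaluation of multilinear extensions is from~\cite{CTY}.

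There are also precedents for the observation itself. Products of the same form represent OR over the reals~\cite{BRS,Tarui}, although there the degree must grow with $n$~\cite{BHMS}. Chan and Williams~\cite{CW} count with Razborov--Smolensky polynomials modulo a power of two, by combining small-bias sets with modulus-amplifying polynomials. Here the product needs no amplification. The fact that random products tend to vanish modulo a prime power is also exploited in algorithms for the permanent~\cite{BHL}.

\section{Preliminaries}

\subsection{Data Streaming Model}

We use the model of~\cite{CTY,KP}. The input is a stream $\sigma=\langle a_1,\dots,a_n\rangle$ over a universe of size $m$, where $n\ge1$ and $m\ge2$ are known in advance. As in~\cite{KP}, the symbols are written as strings in $\{0,1\}^d$, where $m=2^d$; the universe is padded if necessary. Logarithms are binary, and $\log\log m$ is taken to be at least $1$.

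The prover $\PP$ and the verifier $\VV$ agree beforehand on all deterministic parameters, including representations of finite fields. The verifier has private randomness and reads $\sigma$ once. The parties then exchange messages, which $\VV$ may read as streams without storing them. Finally $\VV$ outputs a value, or rejects by outputting $\bot$.

\begin{definition}
An $(h,v)$ streaming interactive protocol (SIP) with $r$ rounds uses $O(v)$ bits of verifier memory and at most $2r$ messages, of total length $O(h)$ bits. It computes $f$ with completeness error $\epsilon_c$ and soundness error $\epsilon_s$ if the following holds for every stream $\sigma$. With the honest prover, $\VV$ outputs $f(\sigma)$ with probability at least $1-\epsilon_c$. With any prover, the output lies outside $\{f(\sigma),\bot\}$ with probability at most $\epsilon_s$.
\end{definition}

\subsection{The Sum-Check Protocol}

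Let $G\in\FF_p[X_1,\dots,X_k]$ have degree at most $L$ in each variable, and let $R\subseteq\FF_p$. Suppose that $\VV$ holds a secret uniform point $r\in R^k$ and the value $G(r)$. It checks a claim $c_0=\sum_{u\in\{0,1\}^k}G(u)$ as follows. For $i=1,\dots,k$, the prover sends the $L+1$ coefficients of a polynomial $g_i$, which is supposed to be
\[
G_i(X)=\sum_{u\in\{0,1\}^{k-i}}G(r_1,\dots,r_{i-1},X,u).
\]
The verifier checks that $g_i(0)+g_i(1)=c_{i-1}$, sets $c_i=g_i(r_i)$, and reveals $r_i$ if $i<k$. At the end it checks that $c_k=G(r)$. We recall the standard analysis.

\begin{fact}[\cite{LFKN}]\label{fact:sc}
If the claim is true and $g_i=G_i$ for all $i$, then all checks pass. If the claim is false, then for any prover all checks pass with probability at most $kL/|R|$.
\end{fact}

\begin{proof}
The first part is immediate. Call $c_i$ correct if it equals $\sum_uG(r_1,\dots,r_i,u)$. If the claim is false and all checks pass, then $c_0$ is incorrect and $c_k$ is correct. So for some $i$ the value $c_{i-1}$ is incorrect and $c_i$ is correct. This gives $g_i\ne G_i$ and $g_i(r_i)=G_i(r_i)$. Both polynomials are independent of $r_i$, so for each $i$ this has probability at most $L/|R|$.
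\end{proof}

The only result we use without proof is Chebyshev's bound: the $i$-th prime is $O(i\log i)$ \cite[Theorem~9]{HW}.

\section{Our Result}

Put
\[
L=5d+10,\qquad s=L+\lceil\log n\rceil,
\]
and fix a basis of $\FF_{2^s}$ over $\FF_2$.\footnote{For an explicit representation, one may increase $s$ by a factor of at most $3$ to the form $2\cdot3^i$, for which $z^s+z^{s/2}+1$ is irreducible over $\FF_2$~\cite{Lint}. Nothing below changes.} Choose $\alpha,\beta\in\FF_{2^s}$ uniformly and independently. For each position $t\in[n]$, let $w_{t,1},\dots,w_{t,L}\in\{0,1\}$ be the first $L$ coordinates of $\beta\alpha^t$. Regarding these bits as \emph{integers}, define
\[
x_\ell(j)=\sum_{t:\,a_t=j}w_{t,\ell},\qquad
P(j)=\prod_{\ell=1}^L\bigl(1-x_\ell(j)\bigr),\qquad
T=\sum_{j\in\{0,1\}^d}P(j).
\]
Each factor has absolute value at most $n$, so $|T|\le mn^L<2^{Ls}$.

\begin{lemma}\label{lem:count}
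With probability at least $15/16$ over $\alpha,\beta$, we have $F_0=m-(T\bmod m)$.
\end{lemma}

\begin{proof}
If $j$ does not occur in the stream, then $P(j)=1$. Suppose that $j$ occurs, and let $z=\sum_{t:\,a_t=j}\alpha^t$. This is a nonzero polynomial in $\alpha$ of degree at most $n$, so $\Pr[z=0]\le n2^{-s}\le2^{-L}$.

Fix $\alpha$ with $z\ne0$. Then $\beta z$ is uniform in $\FF_{2^s}$, and its $\ell$-th coordinate is the parity of $x_\ell(j)$. Hence the $L$ factors of $P(j)$ are even independently, each with probability $1/2$. The number $Z$ of even factors therefore satisfies $\mathbb E[2^{-Z}]=(3/4)^L$, and Markov's inequality gives $\Pr[Z<d]\le\frac m2(3/4)^L$. If $Z\ge d$, then $m=2^d$ divides $P(j)$. Altogether, using $(3/4)^5<1/4$,
\[
\Pr[\,m\nmid P(j)\,]\le2^{-L}+\frac m2\Bigl(\frac34\Bigr)^L\le m\Bigl(\frac34\Bigr)^L<\frac1{16m}.
\]
By the union bound, with probability at least $15/16$ every item that occurs contributes $0$ to $T$ modulo $m$. In that case $T\equiv m-F_0\pmod m$, and the lemma follows because $0\le m-F_0<m$.
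\end{proof}

It remains to verify $T$. The prover will spend one round announcing it, so we write $T$ as a sum over only $k=d-1$ variables. Split each symbol as $a_t=(b_t,u_t)\in\{0,1\}\times\{0,1\}^k$. For $u\in\{0,1\}^k$, let
\[
\chi_u(X)=\prod_{i:\,u(i)=1}X_i\prod_{i:\,u(i)=0}(1-X_i),
\]
which on $\{0,1\}^k$ is the indicator function of $u$. For $b\in\{0,1\}$ and $\ell\in[L]$, define
\[
A_{b,\ell}(X)=\sum_{t:\,b_t=b}w_{t,\ell}\,\chi_{u_t}(X),\qquad
G(X)=\sum_{b\in\{0,1\}}\prod_{\ell=1}^L\bigl(1-A_{b,\ell}(X)\bigr).
\]
Each $A_{b,\ell}$ is multilinear, and $A_{b,\ell}(u)=x_\ell(b,u)$ for $u\in\{0,1\}^k$. Thus $G$ has integer coefficients and degree at most $L$ in each variable, and
\begin{equation}\label{eq:sum}
T=\sum_{u\in\{0,1\}^k}G(u).
\end{equation}

\medskip\noindent\textbf{The protocol.}
Let $K=8Ls$ and $R=\{1,\dots,8dL\}$. Note that $|R|<K$.
\begin{enumerate}
\item Before the stream, $\VV$ privately makes the following independent uniform choices: $\alpha,\beta\in\FF_{2^s}$, a point $r\in R^k$, and a prime $p$ among the $K$ smallest primes larger than $K$. It sets $\gamma=\beta$ and sets $2L$ counters $Y_{b,\ell}\in\FF_p$ to zero.
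\item On reading $a_t$, it replaces $\gamma$ by $\gamma\alpha$. For each $\ell\le L$ such that coordinate $\ell$ of $\gamma$ is $1$, it adds $\chi_{u_t}(r)$ to $Y_{b_t,\ell}$. When the stream ends, $Y_{b,\ell}=A_{b,\ell}(r)$ in $\FF_p$, and from these values $\VV$ computes $G(r)$ in $\FF_p$.
\item $\VV$ sends $\alpha,\beta$. The prover replies with an integer $T'$, supposedly $T$, written as a sign and $Ls$ bits. While reading it, $\VV$ keeps only its residues modulo $m$ and modulo $p$.
\item $\VV$ sends $p$, and the parties run the sum-check protocol for $G$ over $\FF_p$ with $c_0=T'\bmod p$. If all checks pass, $\VV$ outputs $m-(T'\bmod m)$. Otherwise it outputs $\bot$.
\end{enumerate}
Step 3 has two messages and Step 4 has $2k$, so there are $k+1=\log m$ rounds. (If $k=0$, the last step is just the final check and nothing is sent.)

\begin{lemma}\label{lem:correct}
The protocol computes $F_0$ with completeness error at most $1/16$ and soundness error at most $5/16$.
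\end{lemma}

\begin{proof}
The honest prover sends $T'=T$ and passes all checks, by \eqref{eq:sum} and Fact~\ref{fact:sc}. Completeness then follows from Lemma~\ref{lem:count}.

Now take any prover. Fix its coins, and fix $\alpha,\beta$ for which $F_0=m-(T\bmod m)$. This determines $T'$, while $p$ and $r$ are still uniform. If $T'=T$, the output is $F_0$ or $\bot$. Otherwise $0<|T'-T|<2^{Ls+1}$, so $T'-T$ has at most $Ls$ prime divisors, and $p$ is one of them with probability at most $Ls/K=1/8$. For every other $p$ the claim in Step 4 is false, and by Fact~\ref{fact:sc} it is accepted with probability at most $kL/|R|<1/8$. Adding the error of Lemma~\ref{lem:count} gives $1/16+1/8+1/8=5/16$.
\end{proof}

\noindent\textbf{Analysis of space and communication.}
The prime $p$ is among the first $2K\le16s^2$ primes, so it has $O(\log s)$ bits by Chebyshev's bound. It can be found by trial division in space $O(\log s)$. The verifier stores $O(1)$ elements of $\FF_{2^s}$, one residue modulo $m$, and $O(d)$ numbers of $O(\log s)$ bits. This is $O(s+d\log s)$ bits in all. Step 3 communicates $O(ds)$ bits, and Step 4 communicates $O(d^2\log s)$ bits. Since $\log(s/d)\le s/d$,
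\[
s+d\log s\le2s+d\log d=O(\log n+\log m\log\log m).
\]
This bounds the space, and $d$ times this bounds the communication.

\medskip\noindent\textbf{Running time of the verifier.}
Each symbol costs $O(\log m)$ operations in $\FF_p$ and one multiplication in $\FF_{2^s}$. As in~\cite{KP}, we charge unit time for a field operation, so the update time is $O(\log m)$. The work before and after the stream takes time $\polylog(m,n)$.

Our fields differ from those of~\cite{KP}, but the bound $O(\log^2m)$ stated there does not depend on this difference. That bound counts operations on $O(\log\log m)$-bit elements, and it charges only for evaluating the polynomials $\chi$. It leaves out the code entries and the additions to the sketch, which correspond to our updates of $\gamma$ and $Y$. The integer $\chi_{u_t}(r)$ is a product of $k$ integers of $O(\log\log m)$ bits. Schoolbook multiplication therefore finds it in $O(\log^2m)$ operations on words of that length, for every $n$. Moreover, if $n\le m^{O(1)}$, our entire update takes $O(s^2+d\log^2s)=O(\log^2m)$ \emph{bit} operations.

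\medskip\noindent\textbf{Running time of the prover.}
The pair $\alpha,\beta$ may instead be sent before the stream, as the code positions are in~\cite{KP}, with no change to the analysis. The honest prover can then maintain $x_\ell(j)$ for the items seen so far in time $\polylog(m,n)$ per symbol. Each such item affects one term of the sum defining $G_i$, and all unaffected terms equal $2$. So $T$ and $G_1,\dots,G_k$ can be computed in time $\min\{m,n\}\cdot\polylog(m,n)$.

\medskip
We have proved the following theorem. Its bounds are at most those in~\eqref{eq:KP}, so it contains the theorem of Klauck and Prakash.

\begin{theorem}
For all $m$ and $n$, the exact value of $F_0$ is computed by an $(h,v)$ SIP with $\log m$ rounds, where
\begin{align*}
h&=\log m\,(\log n+\log m\log\log m),\\
v&=\log n+\log m\log\log m.
\end{align*}
The completeness error is at most $1/16$ and the soundness error is less than $1/3$. The verifier performs $O(\log m)$ field operations per symbol.
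\end{theorem}

\section{Conclusions and Open Problems}

One sum-check for a polynomial of individual degree $O(\log m)$ suffices to verify $F_0$. For $m=\Theta(n)$, the communication is within a factor $O(\log\log m)$ of that of the $F_2$ protocol in~\cite{CTY}. It would be interesting to remove this factor.

Like the protocol of~\cite{KP}, ours attaches random weights to the positions of the stream, and so it does not handle deletions. It also uses the fact that an absent item gives linear forms that are exactly zero. We see no analogue of this for higher frequency thresholds, so the argument does not answer the question in~\cite{KP} of whether $F_\infty$ has a protocol with $\log m$ rounds and polylogarithmic cost.

\end{document}
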